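\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Invariant measures for stochastic NLS: a short proof]{A short proof of the existence of invariant measures for a stochastic damped 2D Schr\"odinger equation}
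\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brze\'zniak, Ferrario and Zanella proved well-posedness and the existence of an invariant measure for the damped defocusing Schr\"odinger equation with Stratonovich and It\^o multiplicative noise, on compact surfaces and on bounded planar domains. We give a short proof of both results, for every power of the nonlinearity. One $L^2$ stability estimate shows that suitable Galerkin approximations converge on the given probability space. The same estimate gives pathwise uniqueness and the Feller and Markov properties. Spectral multiplier theorems, tightness in path space, and the Skorokhod, martingale representation and Yamada--Watanabe theorems are not needed. We also make precise the noise constants in the damping condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
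\begin{equation}\label{eq}
\df u=-\bigl[\im Au+\im F(u)+\beta u\bigr]\df t-\im Bu\circ\df W-\im G(u)\df\mathbf W .
\end{equation}
The operator $-A$ is the Laplacian on a compact surface, or on a bounded planar domain with Dirichlet or Neumann conditions. The nonlinearity is $F(u)=|u|^{\alpha-1}u$ with any $\alpha>1$, and $\beta$ is the damping coefficient. Of the two independent noises, the first is linear and of Stratonovich type, and the second is nonlinear and of It\^o type.

For additive noise, invariant measures were obtained by Debussche and Odasso \cite{DO} on an interval, and by Kim \cite{Kim} and Ekren, Kukavica and Ziane \cite{EKZ} on $\R^d$. Well-posedness on compact surfaces was studied by Brze\'zniak and Millet \cite{BM} and by Brze\'zniak, Hornung and Weis \cite{BHW}. The results on \eqref{eq} that we reprove are due to Brze\'zniak, Ferrario and Zanella \cite[Theorems 3.4 and 3.7]{BFZ}: the equation is well posed in the energy space, and it has an invariant measure when $\beta$ is large compared with the linear growth of the noise.

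The proof in \cite{BFZ} builds Galerkin approximations with a spectral multiplier theorem and shows that they are tight in a non-metrizable path space. The Jakubowski--Skorokhod and martingale representation theorems then give a martingale solution. Stochastic Strichartz estimates give uniqueness, and a Yamada--Watanabe theorem gives a strong solution. The compactness argument is repeated for the Feller property, and the theorem of Maslowski and Seidler \cite{MS} concludes. This construction of solutions is still in use: the recent paper \cite{BZZ} applies it to a regularized equation, and then removes the regularization by a Cauchy argument.

Our proof has three ingredients.
\begin{itemize}
\item[(a)] Truncating the heat semigroup at a very high frequency gives finite rank contractions of $L^{\alpha+1}$. With them, all a priori bounds come from one finite dimensional It\^o formula.
\item[(b)] As long as they stay in a ball of the energy space, the solutions and their approximations obey the same $L^{\alpha+1}_tL^\infty_x$ bound. The stochastic convolution is handled by the conditional Jensen inequality.
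\item[(c)] Hence the $L^2$ estimate that proves uniqueness can also compare two different approximations. It then gives existence and the Feller and Markov properties as well, and the Krylov--Bogoliubov argument can be run in $L^2$.
\end{itemize}
Beyond textbook facts, the only input is the deterministic linear Strichartz estimate of Blair, Smith and Sogge \cite{BSS}, on which \cite{BFZ} also relies.

Several ideas are borrowed. Hayashi \cite{Hay} replaced compactness by an $L^2$ Cauchy estimate for the deterministic equation in planar domains with $\alpha\le3$, and stressed that existence, uniqueness and continuous dependence then have the same proof. His paper is the closest to ours in method. For the stochastic Navier--Stokes equations, Galerkin approximations were shown to converge on the given probability space in \cite{Bre,GZ}. Whether convergence in probability can be used for \eqref{eq} is asked in \cite[Appendix D]{BFZ}. Regularizations of the form $JF(Ju)$ and truncations of $F$ are classical, see \cite{Caz,Hay}, and the noise is regularized in this form in \cite{BHW,BFZ}. The use of $L^p_tL^\infty_x$ bounds for all powers goes back to \cite{BGT}. The bound for the stochastic convolution in (b) is a case of the estimates of \cite{BM}, with a different proof. The exponential weight in (c) is due to Schmalfuss \cite{Sch}. It is used for uniqueness in \cite{BFZ}, from which we also take the Lyapunov function.

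The statement needs one clarification. In \cite{BFZ}, a single symbol bounds both the operator $B$ and its Stratonovich correction, and our theorem contains the one in \cite{BFZ} when the symbol is read in this way. Remark \ref{rem-compare} says exactly what is and is not covered if it is read as the operator norm of $B$ alone.

Section \ref{s-set} lists the assumptions and Section \ref{s-main} the results. Section \ref{s-crit} contains the stability estimate, and Section \ref{s-ex} the proof of well-posedness. Sections \ref{s-feller} and \ref{s-inv} treat the transition semigroup and the invariant measure. Appendix \ref{app}, which the proofs do not use, compares the noise constants.

\section{Mathematical setting and assumptions}\label{s-set}

We fix $\alpha\in(1,\infty)$ and $\beta\in\R$, and put
\[
p=\alpha+1>2,\qquad \vartheta=1-\frac1{3p}.
\]
The norm of $L^q=L^q(D;\mathbb C)$ is $\norm\cdot_q$. The space $H=L^2$ has norm $\norm\cdot$ and real inner product $(u,v)=\operatorname{Re}\int_Du\bar v$. We write $\gamma(Y,E)$ for the $\gamma$-radonifying operators from $Y$ to $E$; these are the Hilbert--Schmidt operators if $E$ is a Hilbert space. Constants may depend on the coefficients of \eqref{eq}, but never on the index of an approximation. For It\^o calculus in Hilbert spaces we refer to \cite{DPZ}.

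\subsection{Assumptions on the operator $A$}

\begin{assumption}\label{ass-A}
Either $D$ is a compact two-dimensional manifold without boundary with a Lipschitz metric, and $-A$ is its Laplace--Beltrami operator; or $D\subset\R^2$ is a bounded smooth domain, and $-A$ is its Dirichlet or Neumann Laplacian.
\end{assumption}

Let $V_s$ be the domain of $(1+A)^{s/2}$, with norm $\norm{(1+A)^{s/2}\cdot}$. The energy space $V=V_1$ is $H^1_0(D)$ in the Dirichlet case and $H^1(D)$ otherwise. It embeds in $L^q$ for all $q<\infty$, and compactly in $H$. So $H$ has a basis of eigenfunctions of $A$, and the balls
\[
K_R=\{v\in V:\norm v_V\le R\}
\]
are compact in $H$. On $K_R$ the topology of $H$ is the weak topology of $V$. The norms $\norm\cdot_{V_s}$ and $\norm\cdot_q$, extended by $+\infty$, are lower semicontinuous on $H$. In particular, the Borel sets of $V_s$ are the Borel sets of $H$ contained in $V_s$.

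We use two facts about the linear equations.
\begin{itemize}
\item[(H)] For $q\in[1,\infty]$, $e^{-tA}$ is a contraction of $L^q$ and $\norm{e^{-tA}}_{\Lin(L^q,L^\infty)}\le C(1+t^{-1/q})$. These are the standard consequences of the Markov property of the heat semigroup and of the Nash inequality \cite[Sections 1.3, 1.4 and 2.4]{Dav}.
\item[(S)] If $\frac1p+\frac1q=\frac12$, then $\norm{e^{-\im tA}x}_{L^p(0,T;L^q)}\le C_T\norm x_{V_{4/(3p)}}$, see \cite[Theorem 1.1]{BSS}.
\end{itemize}

\begin{lemma}\label{lem-str}
For $x\in V_\vartheta$ we have $\norm{e^{-\im tA}x}_{L^p(0,T;L^\infty)}\le C_T\norm x_{V_\vartheta}$.
\end{lemma}

\begin{proof}
Take $q$ as in (S) and $\nu=\frac12-\frac5{6p}>\frac1q$. By (H), the operator
\[
(1+A)^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t}e^{-tA}\df t
\]
is bounded from $L^q$ to $L^\infty$. Apply (S) to $(1+A)^\nu x$, and note that $2\nu+\frac4{3p}=\vartheta$.
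\end{proof}

\subsection{Assumptions on the nonlinear term $F$}

\begin{assumption}\label{ass-F}
$F(u)=|u|^{\alpha-1}u$.
\end{assumption}

\begin{lemma}\label{lem-F}
For every $R$, the set $F(K_R)$ is bounded in $V_\vartheta$.
\end{lemma}

\begin{proof}
The function $F_j(z)=\min(|z|,2^j)^{\alpha-1}z$ vanishes at $0$ and has Lipschitz constant at most $\alpha2^{j(\alpha-1)}$. So it maps $V$ to $V$, and $\norm{F_j(v)}_V\le\alpha2^{j(\alpha-1)}\norm v_V$. For $v\in K_R$ write
\[
F(v)=F_0(v)+\sum_{j\ge0}g_j,\qquad g_j=F_{j+1}(v)-F_j(v).
\]
Since $g_j=0$ where $|v|\le2^j$, we have $|g_j|\le2^{-jk}|v|^{\alpha+k}$ for every $k\in\N$. Thus
\[
\norm{g_j}_{V_\vartheta}\le\norm{g_j}^{1-\vartheta}\norm{g_j}_V^\vartheta\le C_{R,k}\,2^{-jk(1-\vartheta)}\,2^{j(\alpha-1)\vartheta},
\]
which is summable in $j$ when $k$ is large.
\end{proof}

\subsection{Assumptions on the stochastic terms}

\begin{assumption}\label{ass-noise}\hfill
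\begin{itemize}
\item[(i)] The space $(\Omega,\F,(\F_t),\Prob)$ satisfies the usual conditions. It carries independent cylindrical $(\F_t)$-Wiener processes $W$ and $\mathbf W$ on separable real Hilbert spaces $Y_1$ and $Y_2$.
\item[(ii)] The operator $Bu$ maps the $m$-th vector of an orthonormal basis of $Y_1$ to $B_mu$. Each $B_m$ is self-adjoint on $H$, and $\sum_m\norm{B_m}_{\Lin(E)}^2<\infty$ for $E=H,V,L^p$.
\item[(iii)] The map $G:H\to\gamma(Y_2,H)$ is Lipschitz, and
\[
\norm{G(v)}_{\gamma(Y_2,V)}\le C_2+\tilde C_2\norm v_V,\qquad
\norm{G(v)}_{\gamma(Y_2,L^p)}\le C_3+\tilde C_3\norm v_p .
\]
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{BFZ}, without the continuity of $G$ on $V^*$ required there. As in that paper, $C_1$ and $\tilde C_1$ denote constants with $\norm{G(v)}_{\gamma(Y_2,H)}\le C_1+\tilde C_1\norm v$.

Let $\Phi$ be an operator into $L^p$ from a Hilbert space $Y$ with orthonormal basis $(y_k)$. Put $|\Phi|_p=\norm{(\sum_k|\Phi y_k|^2)^{1/2}}_p$. We recall that, for complex linear $J$,
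\begin{equation}\label{square}
|\Phi|_p\le\norm\Phi_{\gamma(Y,L^p)},\qquad |J\Phi|_p\le\norm J_{\Lin(L^p)}|\Phi|_p .
\end{equation}
Indeed, let $\gamma_k$ be independent standard real Gaussians. If $\rho\ge0$ and $\norm\rho_{p/(p-2)}\le1$, then
\[
\int_D\rho\sum_k|\Phi y_k|^2=\E\int_D\rho\,\Bigl|\sum_k\gamma_k\Phi y_k\Bigr|^2\le\E\Bigl\Vert\sum_k\gamma_k\Phi y_k\Bigr\Vert_p^2=\norm\Phi_{\gamma(Y,L^p)}^2 .
\]
This gives the first inequality. The second is that of Marcinkiewicz and Zygmund. It holds because $|\Phi|_p^p=c_p\E\norm{\sum_k\zeta_k\Phi y_k}_p^p$ for independent standard complex Gaussians $\zeta_k$.

\section{Statement of the main results}\label{s-main}

Assumptions \ref{ass-A}, \ref{ass-F} and \ref{ass-noise} are in force from now on. Put $Y=Y_1\oplus Y_2$, $\W=(W,\mathbf W)$, and
\[
b=-\tfrac12\sum_mB_m^2,\qquad f(v)=-\im F(v)+bv,\qquad\sigma(v)=-\im\,(Bv,G(v))\in\gamma(Y,H).
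\]
The Stratonovich correction $b$ is bounded on $H$, $V$ and $L^p$. The It\^o form of \eqref{eq} is
\begin{equation}\label{ito}
\df u=\bigl[-\im Au-\beta u+f(u)\bigr]\df t+\sigma(u)\df\W .
\end{equation}

\begin{definition}\label{def-sol}
A \emph{solution} is an adapted process whose paths are continuous in $H$ and locally bounded in $V$, and which satisfies the integrated equation in $V^*$ almost surely.
\end{definition}

The condition on the paths is equivalent to weak continuity in $V$. No moments are required. The mass plus twice the energy is denoted by
\[
Z(u)=\norm u_V^2+\tfrac2p\norm u_p^p .
\]

\begin{theorem}\label{thm-wp}
For every $\F_0$-measurable $V$-valued random variable $u_0$, equation \eqref{ito} has a solution with $u(0)=u_0$, unique up to indistinguishability. For all $r\ge1$ and $T>0$,
\begin{equation}\label{moments}
\E\Bigl[\sup_{t\le T}Z(u(t))^r\Bigm|\F_0\Bigr]\le C_{r,T}\,(1+Z(u_0))^r .
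\end{equation}
\end{theorem}

Since $Z(x)\le C(1+\norm x_V^{\alpha+1})$, the right side is integrable when the law of $u_0$ has a finite moment of order $r(\alpha+1)$. So Theorem \ref{thm-wp} contains \cite[Theorem 3.4]{BFZ}.

Write $u(t;x)$ for the solution starting at $x\in V$, and $P_t\phi(x)=\E\phi(u(t;x))$. Let $SC_b(V_w)$ be the space of bounded, sequentially weakly continuous functions on $V$. Equivalently, these are the bounded functions whose restriction to each $K_R$ is continuous in the norm of $H$. A Borel probability measure $\pi$ on $V$ is \emph{invariant} if $\int P_t\phi\df\pi=\int\phi\df\pi$ for all $t\ge0$ and $\phi\in SC_b(V_w)$.

The size of the Stratonovich noise is measured by the least constants $\Lambda_V,\Lambda_p\ge0$ such that, for all $v\in V$,
\begin{equation}\label{Lambda}
\begin{gathered}
\norm{Bv}_{\gamma(Y_1,V)}^2+2(bv,v)_V\le2\Lambda_V\norm v_V^2,\\
|Bv|_p^2\le\Lambda_p\norm v_p^2,\qquad2\norm{bv}_p\le\Lambda_p\norm v_p .
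\end{gathered}
\end{equation}
They are at most $\sum_m\norm{B_m}^2_{\Lin(V)}$ and $\sum_m\norm{B_m}^2_{\Lin(L^p)}$, respectively.

\begin{theorem}\label{thm-inv}
The family $(P_t)$ is a Markov semigroup that preserves $SC_b(V_w)$. If
\begin{equation}\label{beta}
\beta>\max\Bigl(\Lambda_V+\tfrac12\tilde C_2^2,\ \tfrac{\alpha+1}2\Lambda_p+\tfrac\alpha2\tilde C_3^2\Bigr),
\end{equation}
then there are $\kappa,C>0$ such that
\begin{equation}\label{dissip}
\E Z(u(t;x))\le e^{-\kappa t}Z(x)+C,\qquad t\ge0,\ x\in V,
\end{equation}
and there is an invariant measure $\pi$ with $\int Z\df\pi<\infty$.
\end{theorem}

\begin{remark}\label{rem-compare}
The condition in \cite[Theorem 3.7]{BFZ} is
\begin{equation}\label{betaBFZ}
\beta>\max\Bigl(N_V+\tilde C_1^2+\tilde C_2^2,\ \tfrac{\alpha+1}2N_{L^p}+\alpha\tilde C_3^2\Bigr),
\end{equation}
where $N_E$ is written $\norm B^2_{\Lin(E,\gamma(Y_1,E))}$. The proof there \cite[Section 5.2 and Appendix B]{BFZ} uses two properties of these numbers. The first is $\norm{Bv}_{\gamma(Y_1,E)}^2\le N_E\norm v_E^2$, and the second is
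\begin{equation}\label{tacit}
2\norm{A^{1/2}bv}\le N_V\norm v_V,\qquad2\norm{bv}_p\le N_{L^p}\norm v_p .
\end{equation}
By \eqref{square} and $(bv,v)\le0$, any numbers with both properties satisfy $\Lambda_V\le N_V$ and $\Lambda_p\le N_{L^p}$. Then \eqref{betaBFZ} implies \eqref{beta}, in which $\tilde C_1$ is absent and the coefficients of $\tilde C_2^2$ and $\tilde C_3^2$ are halved. The same holds if $N_E$ is read as $\sum_m\norm{B_m}^2_{\Lin(E)}$.

If $N_E$ is read as the squared operator norm of $B$ alone, then \eqref{tacit} can fail, so it is a tacit hypothesis of \cite{BFZ}. With this reading, \eqref{betaBFZ} still implies \eqref{beta} whenever \eqref{tacit} holds, and also whenever the $B_m$ are multiplication operators. Appendix \ref{app} proves the last assertion and gives an example where \eqref{tacit} fails. In the remaining cases of this reading the argument of \cite{BFZ} does not apply, and we claim nothing beyond \eqref{beta}.
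\end{remark}

\section{A convergence criterion}\label{s-crit}

\subsection{The regularized equations}

\begin{lemma}\label{lem-J}
There are finite rank spectral projections $\Pi_n$ of $A$, converging strongly to $I$, and operators $J_n=j_n(A)=\Pi_nJ_n$ with $0\le j_n\le1$, such that
\[
\norm{J_n}_{\Lin(L^p)}\le1,\qquad\delta_n:=\norm{I-J_n}_{\Lin(V,H)}=\norm{I-J_n}_{\Lin(H,V^*)}\to0 .
\]
\end{lemma}

\begin{proof}
Since $V\subset L^p\subset H$,
\[
\norm{e^{-A/n}\mathbf 1_{(N,\infty)}(A)}_{\Lin(L^p)}\le C\norm{e^{-A/n}\mathbf 1_{(N,\infty)}(A)}_{\Lin(H,V)}\le C\sup_{\lambda>N}(1+\lambda)^{1/2}e^{-\lambda/n}.
\]
Choose $N=N(n)\ge n$ so that this is at most $1/n$, and put
\[
\Pi_n=\mathbf 1_{[0,N]}(A),\qquad J_n=\tfrac n{n+1}\,e^{-A/n}\Pi_n .
\]
By (H), $\norm{J_n}_{\Lin(L^p)}\le\frac n{n+1}(1+\frac1n)=1$. Since $j_n\to1$ locally uniformly, we also have $\delta_n\le\sup_{\lambda\ge0}(1-j_n(\lambda))(1+\lambda)^{-1/2}\to0$.
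\end{proof}

Put $J_\infty=\Pi_\infty=I$ and $\delta_\infty=0$. Each $J_n$ is a self-adjoint contraction of every $V_s$ and commutes with $A$. For $n\in\N\cup\{\infty\}$ consider
\begin{equation}\tag{$E_n$}
\df u=\bigl[-\im Au-\beta u+J_nf(J_nu)\bigr]\df t+J_n\sigma(J_nu)\df\W ,
\end{equation}
with solutions as in Definition \ref{def-sol}. Thus $(E_\infty)$ is \eqref{ito}.

For $v,v'\in K_R$ the coefficients satisfy
\begin{gather}
\norm{f(v)}_{V_\vartheta}+\norm{\sigma(v)}_{\gamma(Y,V)}\le C_R,\label{c1}\\
\norm{f(v)-f(v')}_{V^*}+\norm{\sigma(v)-\sigma(v')}_{\gamma(Y,H)}\le C_R\norm{v-v'},\label{c2}\\
\norm{f(v)-f(v')}\le C\bigl(1+\norm v_\infty^p+\norm{v'}_\infty^p\bigr)\norm{v-v'}.\label{c3}
\end{gather}
For $b$ and $\sigma$ these bounds follow from Assumption \ref{ass-noise}. For $F$, \eqref{c1} is Lemma \ref{lem-F}, and the other two follow from
\[
|F(z)-F(z')|\le\alpha\bigl(|z|^{\alpha-1}+|z'|^{\alpha-1}\bigr)|z-z'| .
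\]
To get \eqref{c2}, test against a function in $V\subset L^4$ and use H\"older's inequality with exponents $4,2,4$.

If $u$ solves $(E_n)$ and $v=J_nu$, the scalar product rule applied to each eigenfunction coefficient gives
\begin{equation}\label{duhamel}
e^{\im tA}u(t)=u(0)+\int_0^te^{\im sA}\bigl[J_nf(v)-\beta u\bigr]\df s+\int_0^te^{\im sA}J_n\sigma(v)\df\W .
\end{equation}
By \eqref{c1}, this is an It\^o process in $H$.

\subsection{The Strichartz bound}

Fix $T>0$ and put $\tau_R(u)=T\wedge\inf\{t\ge0:u(t)\notin K_R\}$. This is a stopping time, because $K_R$ is closed in $H$.

\begin{lemma}\label{lem-Linfty}
If $n\in\N\cup\{\infty\}$ and $u$ solves $(E_n)$, then
\[
\E\int_0^{\tau_R(u)}\norm{J_nu(t)}_\infty^p\df t\le C_{R,T}.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_R(u)$, $J=J_n$ and $v=Ju$. By \eqref{duhamel}, for $t<\tau$,
\[
\norm{v(t)}_\infty\le\norm{e^{-\im tA}x}_\infty+\int_0^T\norm{e^{-\im tA}g(s)}_\infty\df s+\norm{e^{-\im tA}M(t)}_\infty,
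\]
where $x=\mathbf 1_{\{\tau>0\}}v(0)$ and
\[
g(s)=\mathbf 1_{\{s<\tau\}}e^{\im sA}\bigl[J^2f(v)-\beta v\bigr],\qquad M(t)=\int_0^t\mathbf 1_{\{s<\tau\}}e^{\im sA}J^2\sigma(v)\df\W .
\]
By \eqref{c1}, $x$ and $g(s)$ have norm at most $C_R$ in $V_\vartheta$. So Lemma \ref{lem-str} and Minkowski's inequality bound the first two terms in $L^p(0,T)$ by $C_{R,T}$.

By \eqref{c1} and the Burkholder--Davis--Gundy inequality, $M$ is a martingale in $V$ with $\E\norm{M(T)}_V^p\le C_{R,T}$. For each fixed $t$ we have
\[
e^{-\im tA}M(t)=\E\bigl[e^{-\im tA}M(T)\bigm|\F_t\bigr].
\]
The conditional Jensen inequality applies to $\norm\cdot_\infty$, which is a supremum of countably many continuous linear functionals on $H$. Using it, and then Lemma \ref{lem-str} for each $\omega$, we get
\[
\E\int_0^T\norm{e^{-\im tA}M(t)}_\infty^p\df t\le\E\int_0^T\norm{e^{-\im tA}M(T)}_\infty^p\df t\le C_T\,\E\norm{M(T)}_V^p\le C_{R,T}.\qedhere
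\]
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop-stab}
Let $n_k,m_k\in\N\cup\{\infty\}$ tend to $\infty$, and let $u^k$ and $\tilde u^k$ solve $(E_{n_k})$ and $(E_{m_k})$. Suppose that
\begin{itemize}
\item[(i)] the sequence $\sup_{t\le T}\bigl(\norm{u^k(t)}_V+\norm{\tilde u^k(t)}_V\bigr)$ is bounded in probability;
\item[(ii)] $\norm{u^k(0)-\tilde u^k(0)}\to0$ in probability.
\end{itemize}
Then $\sup_{t\le T}\norm{u^k(t)-\tilde u^k(t)}\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $R$ and drop the index $k$. Put $J=J_n$, $\tilde J=J_m$, $v=Ju$, $\tilde v=\tilde J\tilde u$, and
\[
w=u-\tilde u,\qquad\delta=\delta_n+\delta_m\le2,\qquad\tau=\tau_R(u)\wedge\tau_R(\tilde u),\qquad h=1+\norm v_\infty^p+\norm{\tilde v}_\infty^p .
\]
Before time $\tau$ we have $\norm w_V\le2R$ and $\norm{v-\tilde v}\le\norm w+R\delta$. Hence, by \eqref{c1} and \eqref{c3},
\begin{align*}
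\bigl(w,Jf(v)-\tilde Jf(\tilde v)\bigr)&=\bigl(w,f(v)-f(\tilde v)\bigr)+\bigl((J-I)w,f(v)\bigr)-\bigl((\tilde J-I)w,f(\tilde v)\bigr)\\
&\le C_R\,h\,(\norm w^2+\delta),
\end{align*}
and, by \eqref{c1} and \eqref{c2},
\[
\norm{J\sigma(v)-\tilde J\sigma(\tilde v)}_{\gamma(Y,H)}^2\le C_R(\norm{v-\tilde v}+\delta)^2\le C_R(\norm w^2+\delta).
\]
Apply It\^o's formula to $\norm w^2=\norm{e^{\im tA}w}^2$, using \eqref{duhamel}. Before time $\tau$, the drift is at most $c_Rh(\norm w^2+\delta)$ for some constant $c_R$. By Lemma \ref{lem-Linfty}, $\E\int_0^\tau h\df s\le C_{R,T}$. Therefore
\[
S(t)=\exp\Bigl(-c_R\int_0^{t\wedge\tau}h\df s\Bigr)\bigl(\norm{w(t\wedge\tau)}^2+\delta\bigr)
\]
is a non-negative continuous local supermartingale. The maximal inequality, applied conditionally on $\F_0$, gives
\[
\Prob\Bigl(\sup_tS(t)>\eta\Bigr)\le\E\bigl[1\wedge\eta^{-1}S(0)\bigr],\qquad\eta>0 .
\]
By (ii), the right side tends to $0$ as $k\to\infty$. Since $\int_0^\tau h\df s$ is bounded in probability, it follows that $\sup_{t\le\tau}\norm{w(t)}\to0$ in probability. Finally, by (i), $\sup_k\Prob(\tau<T)\to0$ as $R\to\infty$.
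\end{proof}

\section{Existence and pathwise uniqueness}\label{s-ex}

\subsection{The Galerkin approximation and a priori estimates}

For $n\in\N$, the restriction of $(E_n)$ to $H_n=\Pi_nH$ is a finite dimensional equation with locally Lipschitz coefficients. Let $u_n$ be its maximal solution with $u_n(0)=\Pi_nu_0$. Put
\[
Z_n(u)=\norm u_V^2+\tfrac2p\norm{J_nu}_p^p .
\]
By Lemma \ref{lem-J}, $Z_n(\Pi_nu_0)\le Z(u_0)$.

\begin{proposition}\label{prop-apriori}
Each $u_n$ is global, and for all $r\ge1$ and $T>0$,
\begin{equation}\label{moments-n}
\E\Bigl[\sup_{t\le T}Z_n(u_n(t))^r\Bigm|\F_0\Bigr]\le C_{r,T}(1+Z(u_0))^r .
\end{equation}
If \eqref{beta} holds, there are $\kappa,C>0$ such that, for deterministic $u_0=x$,
\begin{equation}\label{dissip-n}
\E Z_n(u_n(t))\le e^{-\kappa t}Z(x)+C,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_n$, $J=J_n$ and $v=Ju$. The function $Z_n$ is $C^2$ on $H_n$, with
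\[
Z_n'(u)h=2\bigl(u+Au+JF(v),h\bigr),\qquad\tfrac12Z_n''(u)(h,h)\le\norm h_V^2+\alpha\int_D|v|^{p-2}|Jh|^2 .
\]
The Hamiltonian part $-\im(Au+JF(v))$ of the drift is annihilated by $Z_n'(u)$. Indeed, it is orthogonal to $Au+JF(v)$, and it is orthogonal to $u$ because $(u,\im Au)=(v,\im F(v))=0$. So It\^o's formula gives $\df Z_n(u)=a\df t+c\df\W$, where, by H\"older's inequality,
\begin{align*}
a\le{}&-2\beta\bigl(\norm u_V^2+\norm v_p^p\bigr)+2(bv,v)_V+\norm{J\sigma(v)}_{\gamma(Y,V)}^2\\
&+2\norm v_p^{p-1}\norm{J^2bv}_p+\alpha\norm v_p^{p-2}|J^2\sigma(v)|_p^2,\\
\norm c_Y\le{}&2\norm u_V\norm{J\sigma(v)}_{\gamma(Y,V)}+2\norm v_p^{p-1}|J^2\sigma(v)|_p .
\end{align*}
By Lemma \ref{lem-J} and \eqref{square}, the factors $J$ and $J^2$ on the right can be dropped. Moreover $\norm v_V\le\norm u_V$, and
\begin{align*}
\norm{\sigma(v)}_{\gamma(Y,V)}^2&\le\norm{Bv}_{\gamma(Y_1,V)}^2+(C_2+\tilde C_2\norm v_V)^2,\\
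|\sigma(v)|_p^2&\le|Bv|_p^2+(C_3+\tilde C_3\norm v_p)^2 .
\end{align*}
Thus $\norm c_Y\le C(1+Z_n(u))$. By \eqref{Lambda} and Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{drift}
a\le C_\varepsilon+\bigl(2\Lambda_V+\tilde C_2^2-2\beta+\varepsilon\bigr)\norm u_V^2+\bigl((\alpha+1)\Lambda_p+\alpha\tilde C_3^2-2\beta+\varepsilon\bigr)\norm v_p^p .
\end{equation}

So, up to the explosion time, $X=1+Z_n(u)$ satisfies $\df X=X(\hat a\df t+\hat c\df\W)$ with $\hat a\le C$ and $\norm{\hat c}_Y\le C$. Put $\hat c=0$ after that time. Solving this linear equation gives
\[
X(t)\le(1+Z(u_0))\,e^{Ct}L(t),\qquad L(t)=\exp\Bigl(\int_0^t\hat c\df\W-\frac12\int_0^t\norm{\hat c}_Y^2\df s\Bigr).
\]
As $L$ is continuous on $[0,\infty)$, there is no explosion. As $\hat c$ is bounded, $L$ is a martingale and $\E[L(T)^{2r}|\F_0]\le e^{Cr^2T}$. Now \eqref{moments-n} follows from the Cauchy--Schwarz and Doob inequalities.

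Under \eqref{beta}, both brackets in \eqref{drift} are negative for small $\varepsilon$. Hence $a\le C-\kappa Z_n(u)$ for some $\kappa>0$. For deterministic data, $\int_0^te^{\kappa s}c\df\W$ is a martingale by \eqref{moments-n}. Taking the expectation of $e^{\kappa t}Z_n(u(t))$ gives \eqref{dissip-n}.
\end{proof}

\subsection{Convergence. Proof of Theorem \ref{thm-wp}}

By \eqref{moments-n},
\[
\sup_n\Prob\Bigl(\sup_{t\le T}\norm{u_n(t)}_V>R\Bigr)\le\E\bigl[1\wedge C_TR^{-2}(1+Z(u_0))\bigr]\to0\quad\text{as }R\to\infty .
\]
Also $\Pi_nu_0\to u_0$ in $H$. So Proposition \ref{prop-stab} applies to any two subsequences of $(u_n)$. This means that $(u_n)$ is Cauchy in probability in $C([0,T];H)$ for every $T$. Its limit $u$ is adapted and continuous in $H$.

Along a subsequence, the convergence is almost sure and locally uniform in time. Then also $J_nu_n(t)\to u(t)$ in $H$, and lower semicontinuity gives
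\[
Z(u(t))\le\liminf_nZ_n(u_n(t))\quad\text{for all }t .
\]
By Fatou's lemma, \eqref{moments-n} implies \eqref{moments} and \eqref{dissip-n} implies \eqref{dissip}. In particular, $u$ is locally bounded in $V$.

On the event that $u_n$ and $u$ stay in $K_R$ up to time $T$, \eqref{c1} and \eqref{c2} give
\[
\norm{J_nf(J_nu_n)-f(u)}_{V^*}+\norm{J_n\sigma(J_nu_n)-\sigma(u)}_{\gamma(Y,H)}\le C_R\bigl(\norm{u_n-u}+\delta_n\bigr).
\]
The probability of this event tends to $1$ as $R\to\infty$, uniformly in $n$. So the left side tends to $0$ in probability, uniformly on $[0,T]$. After testing $(E_n)$ against an eigenfunction of $A$, we can therefore pass to the limit in probability in every term. Hence $u$ solves \eqref{ito}.

For uniqueness, let $u$ and $\tilde u$ be solutions with $u(0)=\tilde u(0)$. Apply Proposition \ref{prop-stab} to the constant sequences $u^k=u$ and $\tilde u^k=\tilde u$, with $n_k=m_k=\infty$. \qed

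\section{Sequential weak Feller property}\label{s-feller}

\begin{lemma}\label{lem-test}
Let $\xi_k$ and $\xi$ be $V$-valued random variables with $(\norm{\xi_k}_V)$ bounded in probability, and let $\phi\in SC_b(V_w)$. If $\xi_k\to\xi$ in law in $H$, then $\E\phi(\xi_k)\to\E\phi(\xi)$. If $\xi_k\to\xi$ in probability in $H$, then $\phi(\xi_k)\to\phi(\xi)$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
By Tietze's theorem, $\phi$ agrees on $K_R$ with some $\phi_R\in C_b(H)$ such that $|\phi_R|\le\sup|\phi|$. Both claims hold for $\phi_R$. Moreover
\[
\E|\phi(\xi_k)-\phi_R(\xi_k)|\le2\sup|\phi|\;\Prob(\xi_k\notin K_R),
\]
and likewise for $\xi$. These errors tend to $0$ as $R\to\infty$, uniformly in $k$.
\end{proof}

\begin{proposition}\label{prop-markov}
Let $\phi\in SC_b(V_w)$, $x\in V$ and $s,t\ge0$. Then $P_t\phi\in SC_b(V_w)$, and
\begin{equation}\label{markov}
\E\bigl[\phi(u(s+t;x))\bigm|\F_s\bigr]=P_t\phi(u(s;x)).
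\end{equation}
In particular, $P_{s+t}\phi=P_sP_t\phi$.
\end{proposition}

\begin{proof}
For $n\in\N\cup\{\infty\}$ let $u_n(\cdot;x)$ be the solution of $(E_n)$ constructed above from the initial value $\Pi_nx$. Put $P^n_t\phi(x)=\E\phi(u_n(t;x))$. Suppose that $x_k\to x$ weakly in $V$ and that $n_k\to\infty$ in $\N\cup\{\infty\}$. Then $Z(x_k)$ is bounded and $\Pi_{n_k}x_k\to x$ in $H$. By \eqref{moments} and \eqref{moments-n}, Proposition \ref{prop-stab} applies to $u_{n_k}(\cdot;x_k)$ and $u(\cdot;x)$. With Lemma \ref{lem-test} it gives
\begin{equation}\label{joint}
P^{n_k}_t\phi(x_k)\to P_t\phi(x).
\end{equation}
Taking $n_k=\infty$ shows that $P_t\phi\in SC_b(V_w)$. Since $K_R$ is compact, \eqref{joint} then shows that $P^n_t\phi\to P_t\phi$ uniformly on each $K_R$.

For finite $n$, the Markov property of finite dimensional equations reads
\[
\E\bigl[\phi(u_n(s+t;x))\bigm|\F_s\bigr]=P^n_t\phi(u_n(s;x)).
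\]
By the uniform convergence and \eqref{moments-n}, replacing $P^n_t$ by $P_t$ on the right makes an error that tends to $0$ in $L^1(\Omega)$. Lemma \ref{lem-test}, applied to $\phi$ and to $P_t\phi$, now gives \eqref{markov}.
\end{proof}

The space $SC_b(V_w)$ contains the restrictions of all functions in $C_b(H)$. So the monotone class theorem extends \eqref{markov}, and the identity defining an invariant measure, to all bounded Borel functions on $V$.

\section{Existence of an invariant measure}\label{s-inv}

\begin{proof}[Proof of Theorem \ref{thm-inv}]
The first assertion is Proposition \ref{prop-markov}, and \eqref{dissip} was proved in Section \ref{s-ex}. Consider the probability measures
\[
\pi_T=\frac1T\int_0^T\operatorname{Law}(u(s;0))\df s
\]
on $H$. By \eqref{dissip}, $\int Z\df\pi_T\le C$, so $\pi_T(H\setminus K_R)\le CR^{-2}$. By Prokhorov's theorem, $\pi_{T_k}$ converges weakly on $H$ to some $\pi$, along a sequence $T_k\to\infty$. The function $Z$, extended by $+\infty$, is lower semicontinuous on $H$. Hence $\int Z\df\pi\le C$ and $\pi(V)=1$.

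Let $\phi\in SC_b(V_w)$ and $t\ge0$. Then $P_t\phi-\phi\in SC_b(V_w)$, so Lemma \ref{lem-test} and the semigroup property give
\begin{align*}
\int(P_t\phi-\phi)\df\pi&=\lim_k\int(P_t\phi-\phi)\df\pi_{T_k}\\
&=\lim_k\frac1{T_k}\Bigl(\int_{T_k}^{T_k+t}P_s\phi(0)\df s-\int_0^tP_s\phi(0)\df s\Bigr)=0 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
The result on purely multiplicative noise \cite[Theorem 9.1]{BFZ} follows as well. Suppose that $C_1=0$ and $2\beta>\tilde C_1^2$. Then $G(0)=0$, so the Dirac mass at $0$ is invariant. By \eqref{duhamel} and the self-adjointness of the $B_m$, the drift of $\norm u^2$ is $-2\beta\norm u^2+\norm{G(u)}^2_{\gamma(Y_2,H)}$. Hence $\E\norm{u(t;x)}^2\le e^{-(2\beta-\tilde C_1^2)t}\norm x^2$. For any invariant $\pi$ and $\phi=1\wedge\norm\cdot$, we get $\int\phi\df\pi=\int P_t\phi\df\pi\to0$. So $\pi$ is the Dirac mass at $0$.
\end{remark}

\appendix

\section{The constants of the Stratonovich noise}\label{app}

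We justify the second part of Remark \ref{rem-compare}. Here $N_E$ is the square of the operator norm of $B:E\to\gamma(Y_1,E)$.

\subsection{Multiplication operators}
Let $B_mv=a_mv$ with real functions $a_m$. Then $-2b$ is multiplication by $\rho=\sum_ma_m^2$. We show that $\Lambda_p\le N_{L^p}$ and $2\Lambda_V\le N_V$.

Since $|Bv|_p=\norm{\rho^{1/2}v}_p$, \eqref{square} gives
\[
\Lambda_p=\norm\rho_\infty=\sup_{\norm v_p=1}|Bv|_p^2\le N_{L^p}.
\]
Next, define a bounded non-negative operator $Q$ on $V$ by $(Qv,w)_V=\sum_m(v\nabla a_m,w\nabla a_m)$. The product rule gives
\[
\norm{Bv}_{\gamma(Y_1,V)}^2=(Qv,v)_V+(\rho v,v)_V,
\]
so $2\Lambda_V=\norm Q_{\Lin(V)}$. Suppose that $\Lambda_V>0$, and take unit vectors $v_j\in V$ with $Qv_j-2\Lambda_Vv_j\to0$ in $V$. Then
\[
2\Lambda_V(v_j,\rho v_j)_V+o(1)=(Qv_j,\rho v_j)_V=\int_D\rho|v_j|^2\sum_m|\nabla a_m|^2\ge0 .
\]
Hence $N_V\ge\liminf_j\norm{Bv_j}_{\gamma(Y_1,V)}^2\ge2\Lambda_V$.

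\subsection{The norm of $B$ need not control the correction}
Let $(h_j)$ be an orthonormal basis of eigenfunctions of $1+A$, with increasing eigenvalues $\lambda_j$. By Weyl's law, $\lambda_j$ is comparable to $j$. For a large integer $M$, choose $h$ and $h'$ in this basis with eigenvalues $\lambda$ and $\lambda'$ comparable to $M^3$ and $\lambda'\ge4\lambda$. Put $w=h+h'$. Writing $\langle\cdot,\cdot\rangle$ for the complex inner product of $H$, let
\[
B_mv=M^{-1}\bigl(\langle v,w\rangle h_m+\langle v,h_m\rangle w\bigr)\quad\text{for }M^2<m\le2M^2,
\]
and $B_m=0$ otherwise. Assumption \ref{ass-noise}(ii) holds, and
\[
\sum_m\norm{B_mv}_V^2\le CM^2|\langle v,w\rangle|^2+CM\sum_{M^2<m\le2M^2}|\langle v,h_m\rangle|^2\le\frac CM\norm v_V^2 .
\]
So $N_V\le C/M$. On the other hand, $v=2h-h'$ satisfies $2bv=-w$, and therefore
\[
2(bv,v)_V=\lambda'-2\lambda\ge\tfrac14(4\lambda+\lambda')=\tfrac14\norm v_V^2 .
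\]
Thus $\Lambda_V\ge\frac18$, and the first inequality in \eqref{tacit} fails for large $M$.

\end{document}
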